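\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsfonts,amsmath,latexsym}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\EndProof}{\hspace{\stretch{1}} $\Box$\medskip}
\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\diam}{\mathrm{diam}}

\title{On graphs whose girth exceeds their diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
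\noindent A graph of diameter $D$ that contains a cycle has girth at most $2D+1$, with equality for Moore graphs. If all degrees are at least $3$, then Moore graphs and generalised polygons exist only for $D\le 8$, and for large $D$ the classical constructions guarantee only a girth of about $D$. Linial and Simkin asked whether the ratio of girth to diameter can stay away from $1$ in large graphs of minimum degree at least $3$, and whether even the difference of the two can be arbitrarily large.

\noindent We answer both questions in the affirmative. For every $\delta\ge3$ and every odd $L\ge3$ we construct a finite graph of minimum degree $\delta$, girth at least $4L$ and diameter at most $3L+4$. The lim sup of the ratio is therefore at least $4/3$. The graphs are not regular, but the proportion of vertices whose degree differs from $\delta$ is exponentially small in $L$.

\noindent The construction places copies of a fixed graph along the lines of a generalised quadrangle. A twist by a high-dimensional torus creates the long cycles needed for small diameter, and creates no short ones.
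\end{abstract}

\noindent\textbf{Keywords:} Moore graph, Moore bound, girth, diameter, generalised quadrangle.

\noindent\textbf{AMS Subject Classification:} 05C35, 05C12, 05C38.

\section{Introduction}

A Moore graph of degree $\Delta$ and diameter $D$ is extremal in two ways. Its order equals the {\it Moore bound}
\[
\M(\Delta,D)=1+\Delta\bigl(1+(\Delta-1)+\dots+(\Delta-1)^{D-1}\bigr),
\]
which bounds the largest order $\N(\Delta,D)$ of a graph of maximum degree $\Delta$ and diameter $D$. Also, its girth equals $2D+1$, the largest girth that diameter $D$ allows. The second property alone characterises Moore graphs \cite{Si68}. No Moore graph has $\Delta\ge3$ and $D\ge3$ \cite{BI73,Da73}, so one would like to know how nearly each of the two properties can be achieved.

For the order this is the degree/diameter problem, surveyed in \cite{MS13}. Feria-Pur\'on, Miller and Pineda-Villavicencio \cite{FMP} studied graphs of order $\M(\Delta,D)-2$. They proved that for $\Delta,D\ge4$ such a graph must have girth $2D$, and went on to exclude it when $\Delta$ is even. Recently Garbe \cite{Ga26} showed that $\M(\Delta,D)-\N(\Delta,D)$ is unbounded, while Cames van Batenburg and Korsky \cite{CK26} showed that $\N(\Delta,D)/\M(\Delta,D)\to1$ when $D$ is fixed and $\Delta\to\infty$.

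This paper is about the second property. Cycles and subdivisions give trivial examples in which the girth is about twice the diameter, so vertices of degree less than $3$ are excluded.

\begin{itemize}
\item[]{\it Girth/diameter problem}: How large can the girth of a finite graph of diameter $D$ and minimum degree at least $3$ be, when $D$ is large?
\end{itemize}

Put
\[
\gamma=\limsup\frac{\g(\G)}{\diam(\G)},
\]
where $\G$ runs over the finite connected graphs of minimum degree at least $3$ and $\diam(\G)\to\infty$. Clearly $\gamma\le2$, and the work of Erd\H{o}s and Sachs \cite{ES63} from 1963 gives $\gamma\ge1$. Linial and Simkin \cite{LS21} raised the problem of improving these bounds. They pointed out that it was not even known whether the difference $\g(\G)-\diam(\G)$ is bounded above on this class of graphs. To our knowledge both questions have remained open.

Our main result (Theorem \ref{theo:Main}) provides, for all $\delta\ge3$ and all odd $L\ge3$, a graph $\G$ of minimum degree $\delta$ with
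\[
\g(\G)\ge4L\qquad\text{and}\qquad\diam(\G)\le3L+4 .
\]
Hence the difference is unbounded, and $\gamma\ge4/3$. We do not determine $\gamma$, and the same questions for regular graphs are left open.

The graph $\G$ consists of many copies of one $\delta$-regular graph, the {\it block}, glued together at special vertices called {\it ports}. The ports of a block are at mutual distance at least $L$, and every vertex is within $L/2$ of a port. Roughly speaking, we arrange that any two glued vertices are joined by a path of length $2L$ through two blocks, while no short cycle passes through two or three blocks. This accounts for the values $3L$ and $4L$.

One cannot simply forbid all cycles through three blocks. Two distant vertices of one block also need a short connection, and a path through two other blocks closes just such a cycle. So these cycles must be absent when they are short and present when they are long. We achieve this by mapping the blocks into a discrete torus of circumference $4L$. An algebraic obstruction excludes the cycles through two or three blocks that do not wind around the torus, and a cycle of length less than $4L$ cannot wind.

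Several ingredients are classical. Placing copies of a fixed graph along lines whose directions satisfy no three-term relation goes back to Ruzsa and Szemer\'edi \cite{RS78}. Our directions lie on an elliptic paraboloid, as in the generalised quadrangle $T_3(O)$ of Tits; see \cite{PT84}. The maps into the torus are variants of the Kuratowski embedding, built with McShane's extension formula \cite{Mc34}. The facts we need about these objects are proved below.

\section{Known graphs of large girth and small diameter}

Let $\G$ be a finite graph of minimum degree at least $3$ and diameter $D$.

If $\g(\G)=2D+1$, then $\G$ is a Moore graph. It is either complete, or has $D=2$ and degree $3$, $7$ or possibly $57$ \cite{HS60,BI73,Da73}. If $\G$ is bipartite and $\g(\G)=2D$, then $\G$ is the incidence graph of a thick generalised polygon, and $D\in\{2,3,4,6,8\}$ by the theorem of Feit and Higman \cite{FH64}. In all these examples the girth exceeds the diameter by at most $8$.

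For large $D$ the standard examples are the cages. A smallest regular graph of given degree and girth $g$ has diameter at most $g$ \cite{ES63}.

The bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS88}, of degree $p+1$ and order $n$, have girth at least $\frac43\log_pn-O(1)$. This does not give $\gamma>1$, because their diameter need not be close to $\log_pn$. Indeed, Sardari \cite{Sa19} found infinite families of them with diameter at least $\frac43\log_pn-O(1)$. The constant $4/3$ of the present paper arises in a different way.

\section{Notation and Terminology}

Graphs are finite and simple, apart from one auxiliary multigraph. The girth and the diameter of $\G$ are $\g(\G)$ and $\diam(\G)$, and $d_\G$ is the distance in $\G$. A walk is {\it non-backtracking} if it never traverses an edge and then immediately returns along that edge. A non-backtracking walk of length at most $\g(\G)/2$ is a shortest path.

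We write $[s]=\{1,\dots,s\}$, and $\|\cdot\|$ denotes the maximum norm on $\Z^r$. Throughout, $\delta\ge3$ and $m\ge1$ are fixed integers, and $L=2m+1$.

Let $q$ be a prime, and let $\nu(a)=a^{q+1}$ be the norm from $\F_{q^2}$ to $\F_q$. It is a quadratic form over $\F_q$ that vanishes only at $0$ and takes every non-zero value exactly $q+1$ times. We regard $W=\F_{q^2}\times\F_q$ as a $3$-dimensional space over $\F_q$, and call its elements {\it points}. For $a\in\F_{q^2}$, $\Lambda\in\F_q$ and $Z=(Z_0,Z_1)\in W$, put
\[
P(a)=(a,\nu(a))\in W,\qquad E(\Lambda,Z)=\Lambda Z_1-\nu(Z_0)\in\F_q .
\]

\section{Preliminary Results}

We first construct the block.

\begin{lemma}[Block Lemma]\label{lem:Block}
There exist a connected $\delta$-regular graph $H$ of girth greater than $20L$, a set $S\subset V(H)$ of {\rm ports}, and a function $\rho:V(H)\to\{0,\dots,m\}$ vanishing exactly on $S$, with the following properties.
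\begin{itemize}
\item[$(i)$] Every vertex $v$ is within distance $\rho(v)$ of a port, and $|V(H)\setminus S|\ge2^m|S|$.
\item[$(ii)$] Distinct ports are at distance at least $L$, and some two are at distance exactly $L$.
\item[$(iii)$] For every vertex $v$ there are five ports within distance $L+4-\rho(v)$ of $v$. If $p$ is a port with $d_H(p,v)>3L-\rho(v)$, then these five can be chosen at distance greater than $3L$ from $p$.
\end{itemize}
\end{lemma}

\pr Let $T$ be the rooted tree whose leaves all have depth $m$ and whose other vertices have degree $\delta$. Take two copies of $T$, and join each leaf to its copy by $\delta-1$ parallel {\it cross edges}. This gives a connected $\delta$-regular multigraph $Y$. The fundamental group of $Y$ is free, and hence residually finite. So it has a normal subgroup of finite index that avoids the finitely many non-trivial conjugacy classes represented by closed walks of length at most $20L$. Let $H$ be the corresponding finite cover of $Y$. Then $\g(H)>20L$.

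Without its cross edges, $H$ is a disjoint union of copies of $T$. Let $S$ be the set of their roots, and let $\rho(v)$ be the depth of $v$ in its copy. Then $(i)$ is clear. A path between two ports must reach depth $m$, use a cross edge and return to depth $0$, so its length is at least $L$.

Call an edge at $v$ {\it outward} if it leads to greater depth or is a cross edge. There are at least two outward edges at $v$; fix one. For each $j\in[5]$ there is a non-backtracking walk from $v$ that starts with this edge and consists of $m-\rho(v)$ descending edges, then $j$ cross edges, and then $m$ ascending edges. It ends at a port and has length $L-\rho(v)+j-1$. These five walks are shortest paths of different lengths, so they end at five different ports. This proves the first assertion of $(iii)$. Taking $v\in S$ and $j=1$ completes the proof of $(ii)$.

Now let $d_H(p,v)>3L-\rho(v)$. If $d_H(p,v)>4L+4$, the triangle inequality finishes the proof. Otherwise take a shortest path from $p$ to $v$, and choose the outward edge off this path. Followed by any one of the five walks, the path becomes a non-backtracking walk of length at most $5L+8<10L$, and therefore a shortest path. Its length exceeds $4L-2\rho(v)\ge4L-2m>3L$.\EndProof

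Fix $H$, $S$ and $\rho$, together with ports $p_0,p_1$ at distance $L$. Put $s=|S|\ge5$ and $r=\binom s2$.

\begin{lemma}[Placement Lemma]\label{lem:Placement}
For every $w\in\Z^r$ with $\|w\|\le L$ there is a map $f_w:S\to\Z^r$ such that $f_w(p_0)=0$, $f_w(p_1)=w$ and
\[
d_H(u,v)-L\ \le\ \|f_w(u)-f_w(v)\|\ \le\ d_H(u,v)\qquad\text{for all }u,v\in S.
\]
\end{lemma}

\pr Write $d=d_H$, and index the coordinates of $\Z^r$ by the pairs of ports. Given a pair $\{u,v\}$ and an integer $t$ with $|t|\le L$, it suffices to find a $1$-Lipschitz function $\phi:S\to\Z$ with $\phi(p_0)=0$, $\phi(p_1)=t$ and $|\phi(v)-\phi(u)|\ge d(u,v)-L$. Since $\phi$ may be replaced by $-\phi$, we assume $t\ge0$.

Put $A=d(v,p_0)+d(u,p_1)$ and $A'=d(v,p_1)+d(u,p_0)$. Interchanging $u$ and $v$ if necessary, we assume $A\ge A'$. As $A+A'\ge2d(u,v)$, we have $A\ge d(u,v)$. The triangle inequality also gives $A'\ge d(u,v)-L$. Define
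\[
c=\max\{-d(u,p_0),\ t-d(u,p_1)\},\qquad
\phi(z)=\min\{d(z,p_0),\ t+d(z,p_1),\ c+d(z,u)\}.
\]
Then $\phi$ is $1$-Lipschitz, $\phi(p_0)=0$, $\phi(p_1)=t$ and $\phi(u)\le c$. Moreover,
\[
\phi(v)-c=\min\{d(v,p_0)+d(u,p_0),\ A-t,\ A'+t,\ d(v,p_1)+d(u,p_1),\ d(u,v)\},
\]
and each of the five terms is at least $d(u,v)-L$.\EndProof

Fix the maps $f_w$. An {\it address} is a pair $c=(\theta,j)\in\Z^r\times[s]$. We call $\theta$ its {\it location}, $j$ its {\it label}, and $\bar c=(\theta\bmod 4L,\,j)$ its {\it class}. A {\it pattern} is a map from ports to addresses of the form
\[
\kappa(p)=\bigl(\xi+f_w(p),\ \pi(p)\bigr),
\]
where $\xi\in\{0,\dots,4L-1\}^r$, $\|w\|\le L$, and $\pi:S\to[s]$ is a bijection. Let $\K$ be the finite set of all patterns.

Put $R=6L+\diam(H)$, let $\B$ be the set of addresses $(\theta,j)$ with $\|\theta\|\le R$, and put $B=|\B|$. If the location of an address is within $2L$ of the location of some $\kappa(p)$, then that address belongs to $\B$.

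\begin{lemma}[Scalar Lemma]\label{lem:Scalar}
There are an additive map $\psi:\Z^r\to\Z$ and integers $t_1,\dots,t_s$ such that the function $\lambda(\theta,j)=\psi(\theta)+t_j$ has the following properties.
\begin{itemize}
\item[$(i)$] It is injective on $\B$.
\item[$(ii)$] Let $c_1,\dots,c_4\in\B$ have four different labels, and let $e_1,\dots,e_4\in\B$ be distinct addresses that all have the same fifth label. Then the $4\times4$ matrix with rows
\[
\bigl(1,\ \lambda(c_i),\ \lambda(e_i),\ \lambda(c_i)\lambda(e_i)\bigr),\qquad i\in[4],
\]
has non-zero determinant.
\end{itemize}
\end{lemma}

\pr Take $\psi(\theta)=\sum_{i=1}^r(2R+1)^{i-1}\theta_i$, which is injective on $\{\theta:\|\theta\|\le R\}$, and regard $t_1,\dots,t_s$ as indeterminates. For distinct $c,c'\in\B$ the polynomial $\lambda(c)-\lambda(c')$ is non-zero. In $(ii)$, the four quantities $\lambda(c_i)$ involve four different indeterminates, none of which occurs in any $\lambda(e_i)$. Specialise them so that $(\lambda(c_1),\dots,\lambda(c_4))=(0,0,1,1)$. The determinant becomes
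\[
\pm\bigl(\lambda(e_1)-\lambda(e_2)\bigr)\bigl(\lambda(e_3)-\lambda(e_4)\bigr),
\]
which is a non-zero integer. We thus have finitely many non-zero polynomials, and we choose $(t_1,\dots,t_s)\in\Z^s$ at which none of them vanishes.\EndProof

All objects fixed so far depend only on $\delta$ and $m$. From now on $q$ is a prime so large that both parts of the Scalar Lemma hold modulo $q$, and the values of $\lambda$ are read in $\F_q$.

\begin{lemma}[Paraboloid Lemma]\label{lem:Paraboloid}
Let $\alpha,\beta\in\F_q$ be non-zero.
\begin{itemize}
\item[$(i)$] If $a,b\in\F_{q^2}$ are distinct and non-zero, then $P(a)$ and $P(b)$ are linearly independent over $\F_q$.
\item[$(ii)$] If $\alpha P(a)+\beta P(b)=(\alpha+\beta)P(a')$ for some $a'\in\F_{q^2}$, then $a=b$.
\item[$(iii)$] If $\alpha+\beta\ne0$ and $E(\alpha+\beta,Z)\ne0$, then the equation $\alpha P(a)+\beta P(b)=Z$ has $q+1$ solutions $(a,b)$. Each has $a\ne b$, and any two of them differ in both coordinates.
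\end{itemize}
\end{lemma}

\pr If $P(b)=tP(a)$ with $a\ne0$, then $b=ta$ and $t^2\nu(a)=t\nu(a)$, so $t\in\{0,1\}$. This proves $(i)$. Expanding the quadratic form $\nu$ gives
\begin{equation}\label{eq:Identity}
E\bigl(\alpha+\beta,\ \alpha P(a)+\beta P(b)\bigr)=\alpha\beta\,\nu(a-b).
\end{equation}
Since $E(\Lambda,\Lambda P(a'))=0$ for every $\Lambda\in\F_q$, part $(ii)$ follows.

For $(iii)$, put $\Lambda=\alpha+\beta$. The solutions of $\alpha a+\beta b=Z_0$ are
\[
a=(Z_0+\beta u)/\Lambda,\qquad b=(Z_0-\alpha u)/\Lambda,\qquad u\in\F_{q^2},
\]
and here $a-b=u$. By \eqref{eq:Identity}, the remaining equation $\alpha\nu(a)+\beta\nu(b)=Z_1$ is equivalent to $\alpha\beta\,\nu(u)=E(\Lambda,Z)$. This has $q+1$ solutions $u$, all non-zero.\EndProof

\subsection{Gluing the Blocks}

A {\it site} is a pair consisting of a class and a point of $W$. A {\it frame} is a pair $F=(a,x)$ with $a\in\F_{q^2}\setminus\{0\}$ and $x\in W$; we call $a$ its {\it direction}. The frame assigns to each $c\in\B$ the site
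\[
\sigma_F(c)=\bigl(\bar c,\ x+\lambda(c)P(a)\bigr).
\]
The set $\Sigma(F)=\sigma_F(\B)$ is the {\it shadow} of $F$. A site records only the class of $c$, whereas $\lambda(c)$ depends on the address itself. This is the twist mentioned in the abstract.

We now make the following random choices, all mutually independent.
\begin{itemize}
\item Each direction $a$ receives a uniformly random pattern $\kappa_a\in\K$.
\item Each site is {\it marked} with probability $1/2$.
\end{itemize}

The {\it port sites} of $F=(a,x)$ are the sites $\sigma_F(\kappa_a(p))$, $p\in S$. We call $F$ {\it active} if the marked sites in its shadow are exactly its port sites. For each active frame $F=(a,x)$ take a new copy $H_F$ of $H$, called a {\it block}, and identify each port $p$ of this copy with the site $\sigma_F(\kappa_a(p))$. Let $\G$ be the union of all the blocks.

The sites that are vertices of $\G$ are called {\it hubs}. Every hub is marked, and every other vertex lies in exactly one block. The function $\rho$ is therefore well defined on $V(\G)$, and it is $0$ on the hubs.

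\begin{observation}\label{obs:Frames}
The following hold for every outcome of the random choices.
\begin{itemize}
\item[$(i)$] Each map $\sigma_F$ is injective on $\B$.
\item[$(ii)$] The shadows of two frames with different directions share at most one site.
\item[$(iii)$] Two distinct frames with the same direction have no port site in common.
\end{itemize}
\end{observation}

\pr By Lemma \ref{lem:Scalar}$(i)$, the points $x+\lambda(c)P(a)$, $c\in\B$, are distinct points of a line parallel to $P(a)$. This gives $(i)$. Together with Lemma \ref{lem:Paraboloid}$(i)$ it also gives $(ii)$. For $(iii)$, fix the direction $a$. The label of a port site determines the port $p$, hence the address $\kappa_a(p)$, and then the point of the site determines $x$.\EndProof

In particular, the ports of one block go to distinct hubs. As no two ports are adjacent, $\G$ is a simple graph, each block is isomorphic to $H$, and each edge lies in exactly one block.

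\section{Main Results}

\subsection{On the girth of $\G$}

\begin{proposition}\label{prop:Girth}
For every outcome of the random choices, $\G$ has no cycle of length less than $4L$.
\end{proposition}

\pr Suppose that $C$ is a cycle of length $|C|<4L$. Since $\g(H)>20L$, it is not contained in one block. Cut $C$ at every vertex where its two edges belong to different blocks. We obtain paths $Q_1,\dots,Q_k$ in cyclic order, with $k\ge2$; indices are taken modulo $k$. Each $Q_i$ joins two distinct ports of a block, so it has length at least $L$. Hence $k\in\{2,3\}$.

Let $a_i$ be the direction of the frame whose block contains $Q_i$. Consecutive blocks are distinct and share a hub, so $a_i\ne a_{i+1}$ by Observation \ref{obs:Frames}$(iii)$.

Let $c_i=(\theta_i,j_i)$ and $c_i'=(\theta_i',j_i')$ be the addresses that $\kappa_{a_i}$ assigns to the first and the last vertex of $Q_i$. The last vertex of $Q_i$ is the first vertex of $Q_{i+1}$, so $j_i'=j_{i+1}$ and $\theta_i'\equiv\theta_{i+1}\pmod{4L}$. Thus every coordinate of $\sum_i(\theta_i'-\theta_i)$ is divisible by $4L$. On the other hand, the Placement Lemma gives
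\[
\Bigl\|\sum_{i=1}^k(\theta_i'-\theta_i)\Bigr\|\le\sum_{i=1}^k\|\theta_i'-\theta_i\|\le|C|<4L .
\]
Therefore $\sum_i(\theta_i'-\theta_i)=0$.

Put $\Lambda_i=\lambda(c_i')-\lambda(c_i)$, which is non-zero by Lemma \ref{lem:Scalar}$(i)$. In the sum of the $\Lambda_i$ the terms $t_j$ cancel, and $\psi$ is additive. Also, the points of the two ends of $Q_i$ differ by $\Lambda_iP(a_i)$. Hence
\[
\sum_{i=1}^k\Lambda_i=0\qquad\text{and}\qquad\sum_{i=1}^k\Lambda_iP(a_i)=0 .
\]
For $k=2$ this contradicts Lemma \ref{lem:Paraboloid}$(i)$, and for $k=3$ it contradicts Lemma \ref{lem:Paraboloid}$(ii)$.\EndProof

\subsection{Short paths between hubs}

Let $c=(\theta,j)$ and $c'=(\theta',j')$ belong to $\B$, and let $z,z'\in W$. We call the quadruple $(c,z,c',z')$ {\it admissible} if
\[
j\ne j',\qquad\|\theta'-\theta\|\le2L,\qquad E\bigl(\lambda(c')-\lambda(c),\ z'-z\bigr)\ne0 .
\]

\begin{lemma}[Linking Lemma]\label{lem:Linking}
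With probability tending to $1$ as $q\to\infty$, the graph $\G$ is non-empty and has the following property. Whenever $(c,z,c',z')$ is admissible and the sites $(\bar c,z)$ and $(\bar c',z')$ are both marked, they are hubs at distance at most $2L$ in $\G$.
\end{lemma}

\pr Fix a direction $a$, and take $q^2$ frames $(a,x)$ whose points $x$ lie on distinct lines parallel to $P(a)$. Their shadows are disjoint. Given $\kappa_a$, these frames are active independently, each with probability $2^{-B}$. So $\G$ is non-empty with probability tending to $1$.

Now fix an admissible quadruple, and put $h=(\bar c,z)$ and $h'=(\bar c',z')$. Let $\theta''$ be obtained from $(\theta+\theta')/2$ by rounding every coordinate down, choose a label $j''\notin\{j,j'\}$, and put $c''=(\theta'',j'')\in\B$. Then $\|\theta''-\theta\|\le L$ and $\|\theta'-\theta''\|\le L$. By Lemma \ref{lem:Scalar}$(i)$, the scalars
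\[
\alpha=\lambda(c'')-\lambda(c),\qquad\beta=\lambda(c')-\lambda(c'')
\]
and their sum are non-zero.

Choose a pattern $\kappa$ with $\xi\equiv\theta\pmod{4L}$, $w=\theta''-\theta$, $\pi(p_0)=j$ and $\pi(p_1)=j''$. Choose a pattern $\kappa'$ in the same way for the pair $c'',c'$. Since $\psi$ is additive, we have
\begin{align*}
\overline{\kappa(p_0)}&=\bar c,&\overline{\kappa(p_1)}&=\bar c'',&\lambda(\kappa(p_1))-\lambda(\kappa(p_0))&=\alpha,\\
\overline{\kappa'(p_0)}&=\bar c'',&\overline{\kappa'(p_1)}&=\bar c',&\lambda(\kappa'(p_1))-\lambda(\kappa'(p_0))&=\beta.
\end{align*}
For $a\ne0$ let $F_a$ be the unique frame of direction $a$ with $\sigma_{F_a}(\kappa(p_0))=h$. For $b\ne0$ let $F'_b$ be the unique frame of direction $b$ with $\sigma_{F'_b}(\kappa'(p_1))=h'$. These frames and their shadows do not depend on the random choices. By Observation \ref{obs:Frames}$(ii)$, two different shadows $\Sigma(F_a)$ meet only in $h$, and two different shadows $\Sigma(F'_b)$ meet only in $h'$.

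By Lemma \ref{lem:Paraboloid}$(iii)$, the equation
\[
\alpha P(a)+\beta P(b)=z'-z
\]
has at least $q-1$ solutions with $a$ and $b$ both non-zero. We consider only these. For such a solution,
\[
h'':=\sigma_{F_a}(\kappa(p_1))=\bigl(\bar c'',z+\alpha P(a)\bigr)=\bigl(\bar c'',z'-\beta P(b)\bigr)=\sigma_{F'_b}(\kappa'(p_0)).
\]
As $a\ne b$, we have $\Sigma(F_a)\cap\Sigma(F'_b)=\{h''\}$. The sites $h,h',h''$ have different labels, so $h'\notin\Sigma(F_a)$ and $h\notin\Sigma(F'_b)$.

Let $A_{a,b}$ be the event that $\kappa_a=\kappa$, that $\kappa_b=\kappa'$, and that a site of
\[
\bigl(\Sigma(F_a)\cup\Sigma(F'_b)\bigr)\setminus\{h,h'\}
\]
is marked if and only if it belongs to $\sigma_{F_a}(\kappa(S))\cup\sigma_{F'_b}(\kappa'(S))$. This event has probability at least $\varepsilon=|\K|^{-2}2^{-2B}$, a number independent of $q$. Suppose that $A_{a,b}$ occurs and that $h$ and $h'$ are marked. The only common site of the two shadows is a port site of both frames, so $F_a$ and $F'_b$ are both active. Their blocks contain paths of length $L$ from $h$ to $h''$ and from $h''$ to $h'$. Hence $d_\G(h,h')\le2L$.

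It remains to find many independent events of this kind. Say that two different solutions $(a,b)$ and $(\tilde a,\tilde b)$ {\it conflict} if $a=\tilde b$, or $b=\tilde a$, or $\Sigma(F_a)$ meets $\Sigma(F'_{\tilde b})$, or $\Sigma(F'_b)$ meets $\Sigma(F_{\tilde a})$. Each of the $B$ sites of $\Sigma(F_a)$ differs from $h'$, so it lies in $\Sigma(F'_{\tilde b})$ for at most one $\tilde b$. Likewise, each site of $\Sigma(F'_b)$ lies in $\Sigma(F_{\tilde a})$ for at most one $\tilde a$. A solution is determined by either of its coordinates, so it conflicts with at most $2B+2$ others. We can therefore choose at least $(q-1)/(2B+3)$ solutions, no two of which conflict.

The corresponding events $A_{a,b}$ depend on disjoint sets of directions and disjoint sets of sites, so they are independent. There are at most $B^2q^6$ admissible quadruples. The probability that, for some quadruple, none of its chosen events occurs is thus at most
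\[
B^2q^6(1-\varepsilon)^{(q-1)/(2B+3)},
\]
and this tends to $0$.\EndProof

\subsection{On the diameter of $\G$}

From now on we fix a large prime $q$ and an outcome for which the conclusion of the Linking Lemma holds.

\begin{proposition}\label{prop:HubVertex}
For every hub $y$ and every vertex $v$ of $\G$ we have $d_\G(y,v)\le3L+4-\rho(v)$.
\end{proposition}

\pr Choose an active frame $F=(a,x)$ whose block contains $v$, and regard $v$ as a vertex of $H$. If $y$ is a port $p$ of this block and $d_H(p,v)\le3L-\rho(v)$, there is nothing to prove. In all other cases Lemma \ref{lem:Block}$(iii)$ provides five ports $u$ with $d_H(u,v)\le L+4-\rho(v)$, such that
\begin{equation}\label{eq:Far}
\text{if $y$ is a port $p$ of $H_F$, then $d_H(p,u)>3L$ for each of the five.}
\end{equation}

Let $y$ have label $j_0$ and point $z$. The pattern $\kappa_a$ gives the five ports different labels. We keep four of them, $u_1,\dots,u_4$, whose labels differ from $j_0$, and put $c_i=\kappa_a(u_i)=(\theta_i,j_i)$. The class of $y$ prescribes a location only modulo $4L$. So for each $i$ there is an address $e_i=(\eta_i,j_0)$ with
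\[
y=(\bar e_i,z)\qquad\text{and}\qquad\|\eta_i-\theta_i\|\le2L .
\]
Note that $e_i\in\B$.

\medskip
{\bf Claim 1.} For some $i\in[4]$ the quadruple $\bigl(e_i,\ z,\ c_i,\ x+\lambda(c_i)P(a)\bigr)$ is admissible.

\medskip
{\bf Proof of Claim 1.} Write $U=(U_0,U_1)=x-z$. For $X,Y\in\F_q$ put
\begin{align*}
\Phi(X,Y)=E\bigl(X-Y,\ U+XP(a)\bigr)
&=(X-Y)\bigl(U_1+X\nu(a)\bigr)-\nu(U_0+Xa)\\
&=-\nu(U_0)+(U_1-\tau)X-U_1Y-\nu(a)XY,
\end{align*}
where $\tau=U_0a^q+U_0^qa\in\F_q$. If the claim fails, then $\Phi(\lambda(c_i),\lambda(e_i))=0$ for all $i\in[4]$.

Suppose first that $e_1,\dots,e_4$ are distinct. By Lemma \ref{lem:Scalar}$(ii)$, all four coefficients of $\Phi$ vanish. In particular $\nu(a)=0$, which is impossible because $a\ne0$.

Hence two of the $e_i$ coincide, say $e_1=e_2$. Put $\mu=\lambda(e_1)$. The function $X\mapsto\Phi(X,\mu)$ is affine and vanishes at the distinct scalars $\lambda(c_1)$ and $\lambda(c_2)$, so it vanishes identically. At $X=\mu$ we get $\nu(U_0+\mu a)=0$, that is, $U_0=-\mu a$. It follows that
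\[
\Phi(X,\mu)=(X-\mu)\bigl(U_1+\mu\nu(a)\bigr),
\]
and so $U_1=-\mu\nu(a)$. Thus $z=x+\mu P(a)$, which says that $y=\sigma_F(e_1)$ lies in the shadow of $F$.

Now $y$ is marked and $F$ is active, so $y=\sigma_F(\kappa_a(p))$ for some port $p$. By Observation \ref{obs:Frames}$(i)$ we have $\kappa_a(p)=e_1$. The lower bound in the Placement Lemma then gives
\[
d_H(p,u_1)\le\|\eta_1-\theta_1\|+L\le3L,
\]
contrary to \eqref{eq:Far}. This proves Claim 1.

\medskip
Take $i$ as in Claim 1. The sites $y$ and $\sigma_F(c_i)$ are both marked, so by the Linking Lemma they are at distance at most $2L$. The site $\sigma_F(c_i)$ is the port $u_i$ of $H_F$, and it is within distance $L+4-\rho(v)$ of $v$. The proposition follows.\EndProof

We can now state and prove the main theorem.

\begin{theorem}\label{theo:Main}
For every $\delta\ge3$ and every odd $L\ge3$ there is a finite graph $\G$ of minimum degree $\delta$ with
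\[
\g(\G)\ge4L\qquad\text{and}\qquad\diam(\G)\le3L+4 .
\]
Moreover, the proportion of vertices of $\G$ whose degree differs from $\delta$ is at most $2^{-(L-1)/2}$.
\end{theorem}

\pr We take the non-empty graph $\G$ fixed above. Its girth is at least $4L$ by Proposition \ref{prop:Girth}.

Let $u,v$ be vertices of $\G$, named so that $\rho(u)\le\rho(v)$. By Lemma \ref{lem:Block}$(i)$ there is a hub $y$ within distance $\rho(u)$ of $u$. By Proposition \ref{prop:HubVertex},
\[
d_\G(u,v)\le\rho(u)+3L+4-\rho(v)\le3L+4 .
\]

The degree of a hub is a positive multiple of $\delta$, and every other vertex has degree $\delta$. Each block contains $s$ hubs and at least $2^ms$ vertices that lie in no other block. So the proportion of hubs is at most $2^{-m}$.\EndProof

\begin{corollary}\label{cor:Ratio}
Let $\delta\ge3$. Among finite connected graphs of minimum degree $\delta$, the difference $\g(\G)-\diam(\G)$ is unbounded above, and
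\[
\limsup_{\diam(\G)\to\infty}\frac{\g(\G)}{\diam(\G)}\ \ge\ \frac43 .
\]
\end{corollary}

\pr For the graphs of Theorem \ref{theo:Main} the difference is at least $L-4$, and the ratio is at least $4L/(3L+4)$. Their diameters tend to infinity with $L$, since $4L\le\g(\G)\le2\,\diam(\G)+1$.\EndProof

\begin{corollary}
For all $\delta\ge3$ and $D\ge13$ there is a finite graph of minimum degree $\delta$, diameter at most $D$ and girth at least $\frac43D-12$.
\end{corollary}

\pr Apply Theorem \ref{theo:Main} with the largest odd $L$ such that $3L+4\le D$. Then $L\ge3$ and $3L\ge D-9$.\EndProof

\section{Conclusions}

We have shown that, for every prescribed minimum degree, there are graphs of arbitrarily large diameter whose girth exceeds the diameter by a constant factor. This answers the two questions of Linial and Simkin stated in the abstract, and gives
\[
\frac43\le\gamma\le2 .
\]
The theorems of Bannai and Ito, of Damerell, and of Feit and Higman exclude only exact structures, so they do not lower the upper bound.

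\begin{problem}
Is $\gamma=2$?
\end{problem}

\subsection{Remarks on regular graphs}

Our graphs have few hubs, but the hubs have very large degree, and the Linking Lemma depends on this. For that reason the construction gives no new bound on $\N(\Delta,D)$.

The regular case is tied to the cage problem. A $\Delta$-regular graph with $\Delta\ge3$, diameter $D$ and order $n$ satisfies $n\le\M(\Delta,D)<3(\Delta-1)^D$. If its girth is at least $cD$, then its girth exceeds $c\log_{\Delta-1}(n/3)$. A regular analogue of Theorem \ref{theo:Main} would therefore match the girth of the graphs in \cite{LPS88}, and would require control of the diameter as well.

\begin{problem}
Is there a degree $\Delta\ge3$ for which $\g(\G)-\diam(\G)$ is unbounded above on connected $\Delta$-regular graphs?
\end{problem}

\end{document}
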